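\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\zN{{\mathbb N}}
\def\sNP{{\sf NP}}
\def\sP{{\sf P}}
\def\ecc{{\sf ecc}}
\def\Pf{{\noindent\bf Proof.\ \ }}
\def\pf{{\hfill $\Box$\bigskip}}

\begin{document}

\title{Pebbling in 2-Trees and $k$-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alc\'on, Gutierrez, and Hurlbert computed the pebbling number of a semi-2-tree in linear time and asked for an extension to all 2-trees. We give one. For every connected $K_4$-free chordal graph $G$ and every root $r$ we prove that $\pi_t(G,r)=\pi(G,r)+(t-1)2^{\ecc(r)}$, and we find a recurrence that yields these numbers, for all roots together, in linearly many arithmetic operations. We also show that there is little room to go further. Computing the pebbling number is \sNP-hard for graphs of treewidth 2, for $k$-trees with any fixed $k\ge 4$, and for pyramid-free chordal graphs of diameter at most 5. Unless $\sP=\sNP$, the last result refutes two conjectures on chordal graphs. Among $k$-trees, only the case $k=3$ is left open.
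\end{abstract}

\section{Introduction}\label{Intro}

A {\it configuration} on a connected graph $G$ is a function $C:V(G)\to\zN=\{0,1,\ldots\}$ that counts the pebbles on each vertex, and its {\it size} $|C|$ is the number of pebbles in all. A {\it pebbling step} $(u,v)$ along an edge takes two pebbles from $u$ and adds one to $v$. Given a {\it root} $r$, we call $C$ {\it $t$-fold $r$-solvable} if some sequence of steps, a {\it solution}, leaves at least $t$ pebbles on $r$. The least $s$ such that all configurations of size $s$ are $t$-fold $r$-solvable is denoted $\pi_t(G,r)$, and $\pi_t(G)=\max_r\pi_t(G,r)$. We drop $t$ when it equals 1, and $\pi(G)$ is the {\it pebbling number} of $G$.

Milans and Clark \cite{MC} proved that deciding $\pi(G)\le K$ is $\Pi_2^{\sP}$-complete. Formulas or polynomial algorithms are known for trees \cite{Chung,BCCMW}, block graphs \cite{CHHM}, graphs of diameter two \cite{HHH}, split graphs \cite{Split}, and powers of paths \cite{AH}. The result closest to ours is due to Alc\'on, Gutierrez, and Hurlbert \cite{Semi}, who found a formula, computable in linear time, for $\pi_t$ of a semi-2-tree. They asked how to treat arbitrary 2-trees, where the pyramid can occur, and they suggested treewidth as a parameter for further study. Polynomial algorithms have been conjectured for chordal graphs of bounded diameter \cite{Split} and for pyramid-free chordal graphs \cite[Conjecture 1]{AH}. The latter conjecture was extended to general targets in \cite[Conjecture 22]{ABBH}.

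Here we compute $\pi_t(G,r)$ and $\pi_t(G)$ in linear time for every connected $K_4$-free chordal graph (Theorems \ref{Formula} and \ref{AllRoots}). This class contains all 2-trees and all semi-2-trees. As for the formula of \cite{Semi}, whose values can be exponentially large, time is measured in arithmetic operations. We then prove \sNP-hardness for pyramid-free chordal graphs of diameter at most 5 (Theorem \ref{PyramidFree}), so that the conjectures above fail unless $\sP=\sNP$. Finally, we prove \sNP-hardness for graphs of treewidth 2, and for $k$-trees with any fixed $k\ge4$ (Theorem \ref{Hard}). Thus the problem is easy on 2-trees but hard on their subgraphs. We do not settle the case of 3-trees.

\section{Preliminary Definitions and Results}\label{Prelim}

A vertex is {\it simplicial} if its neighbors form a clique. A {\it $k$-tree} is built from $K_k$ by repeatedly joining a new vertex to a $k$-clique, and a graph has {\it treewidth} at most $k$ if it is a subgraph of a $k$-tree. In a {\it semi-2-tree}, every block is a 2-tree with exactly two simplicial vertices, and each cut-vertex is simplicial in all of its blocks. The {\it pyramid} consists of a triangle and three more vertices, joined respectively to the ends of its three edges. {\it Pyramid-free} refers to induced subgraphs. We write $\ecc(r)$ for the eccentricity of $r$ and $\alpha(\Gamma)$ for the independence number of a graph $\Gamma$.

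An ordering of $V(G)$ is {\it perfect} if it starts with $r$ and the earlier neighbors of every other vertex form a nonempty clique. A connected graph is chordal if and only if it has a perfect ordering, and then one can be found from any $r$ in linear time \cite{RTL}. The connected $K_4$-free chordal graphs are the connected graphs whose blocks are 2-trees.

We use two known results.

\begin{lem}\label{NCL}
{\bf (No-Cycle Lemma \cite{Moews,BCCMW})} The steps of a shortest $t$-fold $r$-solution form no directed cycle.
\end{lem}

\begin{thm}\label{Trees}
{\rm\cite{Chung,BCCMW}} Partition the edges of a tree $T$ into paths, starting from $r$, by repeatedly adding a longest path that meets the part already built in one of its ends only. If the lengths are $a_1\ge\cdots\ge a_k$ then $\pi_t(T,r)=t2^{a_1}+\sum_{i\ge2}(2^{a_i}-1)$. This is largest when $r$ is an end of a longest path of $T$.
\end{thm}

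In a shortest solution, every vertex other than $r$ that receives a pebble also sends one. This has the following standard consequence.

\begin{lem}\label{Cut}
{\bf (Cut Lemma)} Let $X$ be a union of components of $G-x$ with $r\notin X$. Suppose that the pebbles of $C$ in $X$ can place $m$ pebbles on $x$, and no more. Deleting $X$ and adding $m$ pebbles to $x$ does not change whether $C$ is $t$-fold $r$-solvable.
\end{lem}

\Pf
In a shortest solution, a step from $x$ into $X$ would begin a directed walk ending at $r$. This walk would return to $x$, against Lemma \ref{NCL}.
\pf

Section \ref{Elim} gives a rule for deciding whether one configuration is solvable. In Section \ref{TwoTrees} we optimize over all configurations and obtain the recurrence. Section \ref{Hardness} contains the hardness results, and Section \ref{Remarks} discusses what remains.

\section{The Elimination Lemma}\label{Elim}

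Our first lemma uses the shortcut argument of the Wart Removal Lemma of \cite{Semi}; see also \cite[Proposition 23]{ABBH}.

\begin{lem}\label{Simplicial}
If $v\ne r$ is simplicial, then no step of a shortest $t$-fold $r$-solution enters $v$.
\end{lem}

\Pf
Suppose that $(u,v)$ is a step. Some later step leaves $v$; let $(v,w)$ be the first. Delete $(v,w)$. Replace $(u,v)$ by $(u,w)$ if $u\ne w$, and delete it otherwise. The result is a shorter solution.
\pf

So all steps out of $v$ may be made first, after which $v$ can be deleted. Hence, given a perfect ordering, every $t$-fold $r$-solvable configuration has a {\it monotone} solution: the vertices act one at a time, from last to first, and each steps only to earlier neighbors. The next lemma is similar to one in \cite{AH} on moving pairs of pebbles away from the root.

\begin{lem}\label{Shift}
Let $y$ be an earlier neighbor of $x$ in a perfect ordering. Transferring two pebbles from $x$ to $y$, without loss, preserves $t$-fold $r$-solvability.
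\end{lem}

\Pf
Take a monotone solution. If $x$ makes no step, its pebbles are not needed. Otherwise delete a step $(x,w)$. Either $w=y$, or $w$ is adjacent to $y$ and we insert $(y,w)$ at the start.
\pf

From here to the end of Section \ref{TwoTrees}, $G$ is a connected $K_4$-free chordal graph with a perfect ordering. Every vertex but $r$ then has one or two earlier neighbors.

A {\it state} is a triple $s=(P,Q,\ell)\in\zN^3$ with $\ell\le\min\{1,P\}$. When stored on an edge $yx$, with $y$ earlier than $x$, it {\it offers} the pair $(P,Q)$, meaning $P$ pebbles for $y$ and $Q$ for $x$. If $\ell=1$ it also offers $(P-1,Q+1)$. A state stored on a vertex has the form $(0,Q,0)$ and offers that vertex $Q$ pebbles. For states $s_i=(P_i,Q_i,\ell_i)$ put $z=Q_1+Q_2$ and define
\begin{align*}
s_1\oplus s_2&=(P_1+P_2,\ Q_1+Q_2,\ \max\{\ell_1,\ell_2\}),\\
s_1\circ s_2&=(P_1+\lfloor z/2\rfloor+\epsilon,\ P_2-\epsilon,\ \ell),\\
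s_1^\uparrow&=(0,\ P_1+\lfloor Q_1/2\rfloor,\ 0).
\end{align*}
Here $\epsilon,\ell\in\{0,1\}$, with $\epsilon=1$ exactly when $z$ is odd and $\ell_2=1$, and $\ell=1$ exactly when $z+\max\{\ell_1,\ell_2\}\ge2$.

The {\it elimination procedure} starts with $s(v)=(0,C(v),0)$ on each vertex and $(0,0,0)$ on each edge. It deletes the vertices other than $r$ from last to first. On deleting $v$ it makes the update
\begin{equation}\label{Update}
\begin{array}{ll}
s(y)\leftarrow s(y)\oplus\big(s(yv)\oplus s(v)\big)^\uparrow & \mbox{if $y$ is the only earlier neighbor,}\\[3pt]
s(yx)\leftarrow s(yx)\oplus\big((s(yv)\oplus s(v))\circ s(xv)\big) & \mbox{if $y<x$ are the earlier neighbors.}
\end{array}
\end{equation}

\begin{lem}\label{Elimination}
{\bf (Elimination Lemma)} If the procedure ends with $s(r)=(0,Q,0)$, then $C$ is $t$-fold $r$-solvable if and only if $Q\ge t$.
\end{lem}

\Pf
We maintain this invariant: $C$ is $t$-fold $r$-solvable if and only if one can choose an offer from each stored state so that their total is $t$-fold $r$-solvable in the remaining graph.

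Say that $(P,Q,0)$ {\it covers} the pairs $(P',Q')$ with $P'\le P$ and $Q'\le Q$, and that $(P,Q,1)$ covers those with $P'\le P$ and $P'+Q'\le P+Q$. By Lemma \ref{Shift}, a covered pair is never more useful than the best offer. So it suffices to check, for each operation, that the new state covers every attainable pair and that its offers are attainable. This is clear for $\oplus$.

Let $s_1=s(yv)\oplus s(v)$. By Lemma \ref{Simplicial}, $v$ may make all its steps at once. If $y$ is its only earlier neighbor, then $y$ gains at most $P_1+\lfloor Q_1/2\rfloor$ pebbles, and this is attainable.

Otherwise let $s_2=s(xv)$ and $s_1\circ s_2=(P,Q,\ell)$. A choice of offers is a choice of $i_1\le\ell_1$ and $i_2\le\ell_2$ in $\{0,1\}$. It gives $P_1-i_1$ pebbles to $y$ and $P_2-i_2$ to $x$, and lets $v$ share $\lfloor(z+i_1+i_2)/2\rfloor$ more between them. The total is at most $P+Q$, and $y$ gets at most $P$. This proves covering when $\ell=1$. When $\ell=0$, either $z=0$, or $z=1$ and $\ell_1=\ell_2=0$. In both cases $y$ gets at most $P_1=P$ and $x$ at most $P_2=Q$.

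To attain $(P,Q)$, let $v$ send everything to $y$, choosing $(i_1,i_2)=(0,1)$ if $\epsilon=1$, $(\ell_1,0)$ if $z$ is odd and $\epsilon=0$, and $(0,0)$ if $z$ is even. When $\ell=1$ the vertex $v$ makes at least one step, and redirecting it to $x$ attains $(P-1,Q+1)$.
\pf

\section{Pebbling Number of 2-Trees}\label{TwoTrees}

Each state in the procedure is a function of the restriction of $C$ to some set of vertices. We call this set, together with the function, a {\it piece}. Every piece is built from single vertices and the empty piece by applying $\oplus$, $\circ$, and $\uparrow$ to disjoint pieces. Subscripts 1 and 2 will always refer to the operands.

\subsection{Three Extremal Functions}

For a state write $\Sigma=P+Q$ and $\Phi=2P+Q$. Both are additive under $\oplus$. The definition of $s_1\circ s_2$ gives
\begin{equation}\label{Identities}
\Sigma=\Sigma_1+\Sigma_2-\lceil z/2\rceil=\lfloor(\Phi_1+\Phi_2)/2\rfloor,\qquad \Phi=\Phi_1+\Sigma_2-\delta,
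\end{equation}
where $\delta=1$ if $z$ is odd and $\ell_2=0$, and $\delta=0$ otherwise.

For a piece, let $S(m)$ be the largest size of a configuration on it with $\Sigma\le m$, and let $R(m)$ be the largest size with $\Phi\le m$. For functions on $\zN$ or $\zN^2$ write $(f*g)(m)=\max_{i+j=m}(f(i)+g(j))$. We define a third function $A$ on $\zN^2$ recursively. For a single vertex, the empty piece, or the result of $\uparrow$, let $A(p,q)=S(q)$. For $\oplus$, let $A=A_1*A_2$. For $\circ$, let
\begin{equation}\label{Arec}
A(p,q)=\max\{S_1(p)+S_2(q),\ A_1(p,1)+A_2(q,0),\ A_1(p,0)+A_2(q,1)\}.
\end{equation}
All three functions are nondecreasing.

\begin{lem}\label{Sandwich}
Every configuration with state $(p,q,0)$ has size at most $A(p,q)$. Some configuration of size $A(p,q)$ either has state $(p,q,0)$ or has $\Sigma<p+q$. In particular, $A(0,0)=S(0)=R(0)$ and $A(0,1)=R(1)$.
\end{lem}

\Pf
We use induction, and only the case of $\circ$ needs an argument. The state $(p,q,0)$ arises only when $z=0$, $\Sigma_1=p$, and $\Sigma_2=q$, or when $(s_1,s_2)$ is $((p,1,0),(q,0,0))$ or $((p,0,0),(q,1,0))$. These are the three terms of (\ref{Arec}), which proves the first claim.

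For the second, combine configurations that realize the largest term of (\ref{Arec}). If $\Sigma_1\le p$ and $\Sigma_2\le q$, then by (\ref{Identities}) either $\Sigma<p+q$, or $z=0$ and the state is $(p,q,0)$. Otherwise we are in the second term with $s_1=(p,1,0)$, or in the third with $s_2=(q,1,0)$. Then $z\ge1$, so $\Sigma\le p+q$. Equality forces the other state to be $(q,0,0)$, respectively $(p,0,0)$, and then the resulting state is $(p,q,0)$.
\pf

\begin{lem}\label{Recurrences}
For $\oplus$ we have $S=S_1*S_2$ and $R=R_1*R_2$. For $\uparrow$ we have $S(m)=R(m)=R_1(2m+1)$. For $\circ$ we have $S(m)=(R_1*R_2)(2m+1)$, and $R(m)$ is the larger of $(R_1*S_2)(m)$ and
\begin{equation}\label{Rrec}
\max\{R_1(j)+A_2(p,q)\ :\ j+p+q=m+1,\ \ j+q\mbox{ odd}\}.
\end{equation}
\end{lem}

\Pf
All but the last statement follow directly from the definitions and (\ref{Identities}). Note that $z\equiv\Phi_1+Q_2\pmod2$. So $\Phi\le m$ holds exactly when either $\Phi_1+\Sigma_2\le m$, or $\Phi_1+\Sigma_2=m+1$ with $\ell_2=0$ and $\Phi_1+Q_2$ odd. The first claim of Lemma \ref{Sandwich} now gives the upper bound on $R(m)$. Its second claim shows that every term of (\ref{Rrec}) is the size of a configuration of one of these two kinds.
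\pf

\subsection{A Fixed Root}

The three functions are determined, as far as we need them, by six numbers. We assign to each piece a {\it profile} $T=(a,b,c,d,\sigma,\tau)$. The empty piece has the zero profile, and a single vertex has profile $T_0=(0,1,0,1,1,2)$. Next,
\[
T_1^\uparrow=(a_1+b_1,\ \tau_1,\ 0,\ \tau_1,\ \tau_1,\ 2\tau_1).
\]
The other two operations are given by the following table, in which $\beta=\max\{b_1,b_2\}$.
\[
\begin{array}{c|l|l}
 & T_1\oplus T_2 & T_1\circ T_2\\ \hline
a & a_1+a_2 & a_1+a_2+\beta\\
b & \beta & \max\{\sigma_2,\ b_1+c_2,\ d_2\}-\beta\\
c & \max\{c_1,c_2\} & \max\{\sigma_1,\ d_1,\ c_1+b_2\}-\beta\\
d & \max\{d_1,\ d_2,\ b_1+c_2,\ c_1+b_2\} & \max\{\sigma_1+\sigma_2,\ d_1+c_2,\ c_1+d_2\}-\beta\\
\sigma & \max\{\sigma_1,\sigma_2\} & \max\{\tau_1,\tau_2\}\\
\tau & \max\{\tau_1,\tau_2\} & \max\{\tau_1,2\sigma_2\}
\end{array}
\]

Call a number a {\it slope} if it is 0 or a power of two. A function $R$ on $\zN$ is {\it $(a,b,\tau)$-regular} if $\tau$ is a slope, $0\le b\le\tau/2$, $R(0)=a$, and for all $i$
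\[
R(2i+1)=a+b+\tau i\qquad\mbox{and}\qquad R(2i)\le a+\tau i,
\]
where the last inequality must be an equality if $b<\tau/4$. For example, if $\rho$ is a slope then $m\mapsto a+\rho m$ is $(a,\rho,2\rho)$-regular.

\begin{lem}\label{Regular}
If $R_i$ is $(a_i,b_i,\tau_i)$-regular for $i=1,2$, then $R_1*R_2$ is $(a_1+a_2,b,\tau)$-regular, where $b=\max\{b_1,b_2\}$ and $\tau=\max\{\tau_1,\tau_2\}$.
\end{lem}

\Pf
The upper bounds hold because $b_1+b_2\le\tau$. For the lower bounds, assume that $\tau_1=\tau$. At the argument $2i+1$, use $R_1(2i+1)+R_2(0)$ if $b_1=b$, and use $R_1(0)+R_2(2i+1)$ if $b_2=b$ and $\tau_2=\tau$. In the remaining case $b_1<b_2\le\tau_2/2\le\tau/4$, so $R_1(2i)=a_1+\tau i$ and we use $R_1(2i)+R_2(1)$. Finally, if $b<\tau/4$ then $b_1<\tau_1/4$, and $R_1(2i)+R_2(0)$ gives equality at $2i$.
\pf

\begin{lem}\label{Profile}
{\bf (Profile Lemma)} A piece with profile $(a,b,c,d,\sigma,\tau)$ has the following properties.
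\begin{enumerate}
\item The numbers $\sigma$ and $\tau$ are slopes, $\sigma\le\tau\le2\sigma$, and $S(m)=a+\sigma m$.
\item The values of $A$ at $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ are $a$, $a+b$, $a+c$, $a+d$. Moreover, $A$ is the maximum of finitely many functions $\gamma+\lambda p+\mu q$, where $\gamma\le a$ and $\lambda,\mu$ are slopes of at most $\sigma$.
\item The function $R$ is $(a,b,\tau)$-regular.
\end{enumerate}
\end{lem}

\Pf
We use induction. The claims are clear for the empty piece and for a single vertex, and they follow for $\uparrow$ from $R_1(2m+1)=a_1+b_1+\tau_1m$. For $\oplus$ they follow from Lemmas \ref{Recurrences} and \ref{Regular}, because $*$ applied to two affine functions adds their constant terms and takes the larger coefficient of each variable.

Consider $\circ$. Property 1 follows from the table and Lemmas \ref{Recurrences} and \ref{Regular}. Property 2 follows from (\ref{Arec}), since $\sigma_i\le\tau_i\le\sigma$. By Lemma \ref{Sandwich} we then have $R(0)=a$ and $R(1)=a+b$, so $b\ge0$. It remains to prove regularity.

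The function $F_0=R_1*S_2$ is $(a_1+a_2,\max\{b_1,\sigma_2\},\tau)$-regular. For each affine function $\gamma+\lambda p+\mu q$ in the description of $A_2$, let $F(m)$ be the value of (\ref{Rrec}) with this function in place of $A_2$. Then $R$ is the maximum of $F_0$ and these functions $F$. In (\ref{Rrec}) we have $p\equiv m\pmod 2$. Applying Lemma \ref{Regular} to $R_1$ and $q\mapsto\gamma+\mu q$ at the odd argument $j+q$, we find that for $e\in\{0,1\}$
\[
F(2i+e)=a_1+\gamma+\max\{b_1,\mu\}+\lambda e+\tau_Fi,\qquad\mbox{where }\tau_F=\max\{\tau_1,2\lambda,2\mu\}\le\tau.
\]
Hence $R(2i+e)\le R(e)+\tau i$. Also $b\le\tau/2$, since neither $F_0$ nor any $F$ grows by more than $\tau/2$ between 0 and 1.

Call $F$ {\it slow} if $\tau_F<\tau$. In that case $\tau=2\sigma_2$ and, as slopes are 0 or powers of two, each of $b_1,\lambda,\mu$ is at most $\tau/4$. So a slow $F$ satisfies
\[
F(0)\le a_1+a_2+\tau/4\qquad\mbox{and}\qquad F(1)\le a_1+a_2+\tau/2\le F_0(1).
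\]
Thus $R(1)$ is attained by $F_0$ or by an $F$ that is not slow, and therefore $R(2i+1)=R(1)+\tau i$. Next, $R(0)$ is attained by some $F$, because an affine function with $\gamma=a_2$ gives $F(0)\ge F_0(0)$. If this $F$ is not slow then $R(2i)=a+\tau i$ for all $i$. If it is slow then $b\ge F_0(1)-F(0)\ge\tau/4$.
\pf

\begin{thm}\label{Formula}
Let $r$ be a vertex of a connected $K_4$-free chordal graph $G$. Run the updates (\ref{Update}) on profiles, starting with $T_0$ on each vertex and the zero profile on each edge. If $a$ is the first entry of the final profile on $r$, then for all $t\ge1$
\[
\pi_t(G,r)=a+1+(t-1)2^{\ecc(r)}.
\]
\end{thm}

\Pf
The final piece on $r$ contains every vertex. By Lemmas \ref{Elimination} and \ref{Profile}, $\pi_t(G,r)=S(t-1)+1=a+1+(t-1)\sigma$. A single pile on a farthest vertex, and Theorem \ref{Trees} applied to a breadth-first spanning tree, show that $\pi_t(G,r)/t\to2^{\ecc(r)}$. Hence $\sigma=2^{\ecc(r)}$.
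\pf

For example, the pyramid rooted at a simplicial vertex has final profile $(6,4,0,4,4,8)$, so $\pi_t(G,r)=4t+3$.

\subsection{All Roots}

\begin{thm}\label{AllRoots}
If $G$ is a connected $K_4$-free chordal graph on $n$ vertices, in particular a 2-tree, then all the numbers $\pi_t(G,r)$, and hence $\pi_t(G)$, can be computed with $O(n)$ arithmetic operations.
\end{thm}

\Pf
For each block $B$ and vertex $y\in B$, fix a neighbor $v(y,B)$ of $y$ in $B$. A 2-tree can be built starting from any of its edges. So every $r$ has a perfect ordering in which each block $B$ begins with its vertex $y$ nearest to $r$, continues with $v(y,B)$, and then grows by triangles.

With these orderings, the profile passed on by a deleted vertex $v$ depends only on the ordered triangle $(y,x,v)$ or on the pair $(y,B)$, and not otherwise on $r$. Indeed, if $B$ is the block containing $yv$, these profiles satisfy
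\begin{align*}
T(y,x,v)&=\Big(N(v,B)\oplus\bigoplus_{w\ne x}T(y,v,w)\Big)\circ\bigoplus_{w\ne y}T(x,v,w),\\
T(y,B)&=\Big(N(v,B)\oplus\bigoplus_{w}T(y,v,w)\Big)^\uparrow\qquad\mbox{for }v=v(y,B).
\end{align*}
Here $w$ runs over the third vertices of the triangles on the edge in question, and $N(v,B)=T_0\oplus\bigoplus_{B'\ne B}T(v,B')$, with $B'$ running over the blocks at $v$. The final profile for the root $r$ is $T_0\oplus\bigoplus_BT(r,B)$.

There are $O(n)$ such profiles. As $\oplus$ is associative and commutative, prefix and suffix sums give all the sums that omit one of $h$ terms in $O(h)$ operations. Run the procedure once from some root, and then visit the blocks outward from that root. On reaching $B$ we know $N(v,B)$ for every $v\in B$. The edges and triangles of $B$ form a tree under incidence, so one pass toward a fixed edge and one pass away from it compute all $T(y,x,v)$ in $B$. These give all $T(y,B)$.
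\pf

\section{Hardness}\label{Hardness}

All our reductions start from the problem of deciding whether $\alpha(\Gamma)\ge\kappa$. The number $K$ below is written in binary.

\subsection{Pyramid-Free Graphs}

\begin{thm}\label{PyramidFree}
Deciding whether $\pi(G)\ge K$ is \sNP-hard for pyramid-free chordal graphs of diameter at most 5.
\end{thm}

\Pf
The independent set problem is \sNP-hard for graphs of maximum degree 3 \cite{GJS}. Subdividing every edge twice destroys all triangles and raises $\alpha$ by the number of edges \cite{Poljak}. So let $\Gamma_0$ be triangle-free with maximum degree at most 3. Let $\Gamma$ consist of 57 disjoint copies of $\Gamma_0$, with $n$ vertices in all.

Let $Y$ have one element for each edge of $\Gamma$, and $3-\deg(v)$ private elements for each vertex $v$. Make $Y\cup\{r\}$ a clique. For each $v$ add a vertex $u_v$, adjacent to the three elements of $Y$ that belong to $v$, and a leaf $u'_v$ adjacent to $u_v$. This graph $G$ is chordal and has diameter at most 5. In an induced pyramid, the inner triangle would lie in $Y$ and the outer vertices would be some $u_v,u_w,u_x$. Then $vwx$ would be a triangle of $\Gamma$, so $G$ is pyramid-free.

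Put $M=3n+|Y|+\alpha(\Gamma)$, and let $J$ be a maximum independent set. Place 7 pebbles on $u'_v$ for $v\in J$, and 3 on every other $u'_v$. Place one pebble on each vertex of $Y$ that has no neighbor $u_v$ with $v\in J$. This makes $M$ pebbles. In a monotone solution no vertex of $Y$ could obtain two pebbles, so $\pi(G,r)>M$.

Conversely, suppose that $C$ has no solution using at most 8 of its pebbles. Put $x_v=C(u_v)+\lfloor C(u'_v)/2\rfloor$ and $J=\{v:x_v\ge2\}$. Then $C(r)=0$, $C\le1$ on $Y$, and every $x_v\le3$. The neighborhoods in $Y$ of the $u_v$ with $v\in J$ are pairwise disjoint and carry no pebbles. Hence $J$ is independent and
\[
|C|\le\sum_v(2x_v+1)+|Y|-3|J|\le 3n+|Y|+|J|\le M.
\]
It follows that $\pi_8(G,r)\le M+1+7\cdot8$. Every vertex is within distance 3 of $r$, so $M+1\le\pi(G)\le M+57$. Therefore $\alpha(\Gamma_0)\ge\kappa$ if and only if $\pi(G)\ge3n+|Y|+57\kappa+1$.
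\pf

\subsection{Two Cores}

For bounded width we proceed in three stages. We first encode independence in the solvability of certain prescribed configurations. We then make these configurations extremal, and finally we control the choice of root.

Let $\Gamma$ have vertices $1,\ldots,n$ and at least one edge. A {\it core} for $\Gamma$ is a rooted graph $(H,r)$ with some {\it fixed} pebbles, and with one {\it optional} pebble for each vertex of $\Gamma$, that has the following property. The fixed pebbles, together with the optional pebbles of a set $J\subseteq V(\Gamma)$, form an $r$-solvable configuration if and only if $J$ is not independent. A construction of cores is {\it small} if it takes polynomial time and if $|V(H)|$, the number of fixed pebbles, and $2^{\ecc(r)}$ are polynomial in $n$.

Both of our cores use a Sidon set, an idea that appears in work on bilevel knapsack problems \cite{CCLW}. Call the vertices and edges of $\Gamma$ {\it items}, and let $L\ge 3$ be their number. Give vertex $i$ the value $c_i=2ni^2+i$, put $W=5c_n$, and give edge $ij$ the value $W-c_i-c_j$. All values lie strictly between 0 and $W$. Three vertex values sum to less than $W$, and two edge values sum to more than $W$. For $i\ne j$ the sum $c_i+c_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. Therefore
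\begin{equation}\label{Sidon}
\mbox{three distinct items have total value $W$ if and only if they are $i$, $j$, and $ij$.}
\end{equation}
Each item will have one {\it key} pebble, which is optional for a vertex and fixed for an edge. All other pebbles are fixed. By (\ref{Sidon}), we obtain a core if solvability is equivalent to the presence of the keys of three items of total value $W$.

\begin{lem}\label{CoreTw}
There is a small construction of cores of treewidth 2.
\end{lem}

\Pf
A {\it link} of cost $\theta$ from $u$ to $v$, where $4\mid\theta$ and $4\le\theta\le2^{\ell-1}$, is a path of length $\ell$ from $u$ to $v$. It has one pebble at each distance $i$ from $u$ for which $2^i$ occurs in the binary expansion of $2^\ell-\theta$. Thus it has no pebble at distance 1, and it has one at distance $\ell-1$. Spending $\theta$ pebbles at $u$ delivers one pebble to $v$. All links will have the same length $\ell=O(\log n)$, chosen so that every cost is at most $2^{\ell-1}$ and the core has at most $2^{\ell-2}$ pebbles.

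In a shortest solution, an interior vertex of a link sends a pebble if and only if it receives one. So by Lemma \ref{NCL} each link is either unused or traversed in one direction throughout. Delivering $m\ge1$ pebbles to $v$ costs at least $(m-1)2^\ell+\theta$ pebbles at $u$, and $2^{\ell-1}$ more if the pebble at distance $\ell-1$ is missing. Delivering a pebble from $v$ to $u$ costs more than $2^\ell-\sum_{i=2}^{\ell-1}2^{\ell-i}>2^{\ell-1}$. But a solution has fewer than $2^{\ell-2}$ steps, so no vertex spends $2^{\ell-1}$ pebbles. Hence each link can be used only forward, only once, at cost at least $\theta$, and only if its last pebble is present.

Put $T=4W$ and $\lambda=100T^2$. Take vertices $x,y,r$, and place $\lambda T+20T$ pebbles on $x$. For an item of value $c$ put $p=W+c$, and let $\theta_p$ be the least multiple of 4 that is at least $\lambda p/(4p+1)$. Add a vertex $z$ with 3 pebbles, a vertex $o$ with $4p(4p+1)$ pebbles, and the following links.
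\[
\begin{array}{c|cccc}
 & x\to z & o\to z & o\to y & z\to y\\ \hline
\mbox{number} & 4p+1 & 4p+1 & p & p+1\\
\mbox{cost} & \theta_p & 4p & 4(4p+1) & 4
\end{array}
\]
The key is the last pebble of one link from $o$ to $y$. Finally, let $D=T+\sum(p+1)$, summed over all items. Place $3D$ pebbles on $y$ and add a link of cost $4D$ from $y$ to $r$. The graph has treewidth 2 and $\ecc(r)\le3\ell$. The root is reached exactly when the items can deliver $D$ pebbles to $y$.

An item can deliver $p+1$ pebbles by sending $4p+1$ pebbles from $o$ to $z$. If its key is present it can instead deliver $2p+1$, by using all the links $o\to y$, $x\to z$, and $z\to y$. This costs less than $\lambda p+4(4p+1)$ pebbles at $x$. Three items of total value $W$ have $\sum p=T$, and they cost less than $\lambda T+16T+12\le\lambda T+20T$. So their keys suffice for a solution.

Conversely, take a shortest solution and consider an item that delivers $p+1+g$ pebbles with $g\ge1$. Suppose that it uses $j$ links $o\to y$ and $k$ links $x\to z$. Then $1\le g\le j\le p$, and $o$ sends at most $\lfloor(4p+1)(p-j)/p\rfloor=4(p-j)$ pebbles to $z$. Counting at $z$ gives $4(p+1+g-j)\le3+4(p-j)+k$, that is, $k\ge4g+1$. So the item costs at least
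\[
(4g+1)\frac{\lambda p}{4p+1}=\lambda g+\frac{\lambda(p-g)}{4p+1}
\]
pebbles at $x$. The gains $g$ of these items sum to at least $T$, and $\lambda/(4p+1)>20T$. The supply at $x$ therefore forces $g=p$ for each of them, so that their keys are present, and it forces $\sum p=T=4W$. Since $W<p<2W$, there are exactly three such items, and their total value is $W$.
\pf

\begin{lem}\label{CoreChordal}
There is a small construction of $K_5$-free chordal cores.
\end{lem}

\Pf
Put $m=LW$, and let $N=2^h$ be the least power of two with $N\ge Lm$. Take vertices $v_0,\ldots,v_{3h+3}$, adjacent when their indices differ by at most 3, and add a path $r,r',v_0$. Place one pebble on each of $v_0,v_1,v_2,v_3$. Call $\{v_{3j+1},v_{3j+2},v_{3j+3}\}$ {\it layer} $j$, and write $x_a=v_{3h+a}$ for $a=1,2,3$.

For an item of value $c$ put $p=Lc$ and $q=m-p$. Add a path $w_0,s_1,w_1,\ldots,s_m,w_m$ and all the edges $s_is_{i+1}$. Join $s_i$ to $x_1,x_2$ if $i\le p$, and to $x_2,x_3$ if $i\ge p$. Join $w_i$ to $x_2$ if $i<p$, and to $x_3$ otherwise. For each of the $2m$ edges of the path, add a {\it feeder} that is adjacent to both ends of the edge and holds two pebbles. Place one pebble on $w_0$ and the key on $w_m$. Finally, let $p^*$ and $q^*$ be the sums of $p$ and $q$ over all items, and place
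\[
N-p^*+m,\qquad N-q^*+m,\qquad N-2m-3
\]
pebbles on $x_1,x_2,x_3$ respectively.

Order the vertices as $r,r',v_0,\ldots,v_{3h+3}$, followed for each item by $s_p,\ldots,s_1$, then $s_{p+1},\ldots,s_m$, then the $w_i$, and then the feeders. This ordering is perfect, and each vertex has at most three earlier neighbors. So the graph is chordal and $K_5$-free. Also $\ecc(r)\le h+5$.

By feeding the $s_i$, an item can deliver $(p,q,0)$ to $(x_1,x_2,x_3)$. If its key is present it can feed the $w_i$ instead and deliver $(0,p,q+1)$; we then say that it {\it switches}. If exactly three items switch, and they have total value $W$, then each $x_a$ holds $N$ pebbles. These send one pebble to each of $v_1,v_2,v_3$. Then $v_0$ collects four pebbles and $r$ is reached.

Conversely, take a monotone solution, and let $(y_1,y_2,y_3)$ be what an item delivers. Its feeders leave at most $2m+2$ pebbles on its path, so $y_1+y_2+y_3\le m+1$. Equality requires that the key be present, that every feeder step, that no step join two path vertices, and that every path vertex hold an even number of pebbles. Working along the path from $w_0$, we see that each $w_i$ then holds two pebbles, so the item switches. Let $I$ be the set of items that switch. Every other item delivers at most $m$ pebbles.

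We also have $2y_1+y_2+y_3\le2p+q+1$ for every item. To see this, give weight 2 to $x_1$, and weight 1 to $x_2,x_3,s_1,\ldots,s_p$. Give weight $1/2$ to the other path vertices and to the feeders adjacent to $s_1,\ldots,s_p$, and weight $1/4$ to the other feeders. No step increases the total weight of the item's pebbles, which starts at no more than $2p+q+1$.

Let $n_a$ be the number of pebbles on $x_a$ after all items have acted. Summing these bounds, and using the exact deliveries of the items in $I$, gives
\begin{equation}\label{Loads}
\begin{array}{rcl}
n_1+n_2+n_3&\le&3N-3+|I|\ <\ 4N,\\[2pt]
2n_1+n_2+n_3&<&4N+m+L-\sum_Ip,\\[2pt]
2n_1+2n_2+n_3&<&5N+2m+L-\sum_Iq.
\end{array}
\end{equation}
Each layer passes at most half of its pebbles to the next, so at most three pebbles enter layer 0. That layer must make three steps to $v_0$. Hence it makes no other step, and each of $v_1,v_2,v_3$ receives exactly one pebble. In particular $n_1+n_2+n_3\ge3N$, so $|I|\ge3$.

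For $i\in\{1,2\}$, give $v_{3j+a}$ weight $2^{h-j+1}$ if $a\le i$, and $2^{h-j}$ otherwise. No step out of layers $1,\ldots,h$ increases the total weight, and the three pebbles entering layer 0 weigh $(3+i)N$. So the last two left-hand sides in (\ref{Loads}) are at least $4N$ and $5N$. Dividing by $L$, we get $\sum_Ic\le W$ and $\sum_I(W-c)\le2W$. Hence $|I|=3$ and $\sum_Ic=W$.
\pf

\subsection{The Cap Lemma}

A {\it sourced graph} $X$ is a rooted graph with a set of non-root vertices called {\it sources}. Let $f_X(m)$ be the largest size of a configuration on the sources that cannot place $m+1$ pebbles on the root. To {\it hang} $X$ at a vertex is to identify that vertex with the root of a new copy of $X$. Suppose that $G$ arises from $(H,r)$ by hanging sourced graphs $Z_1,\ldots,Z_s$ at vertices $x_1,\ldots,x_s$, and that the sources of $G$ are those of the $Z_i$. Then Lemma \ref{Cut} gives
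\begin{equation}\label{Glue}
f_G(m)=\max\sum_if_{Z_i}(m_i),
\end{equation}
where the maximum is over all $(m_i)$ such that the configuration obtained by adding $m_i$ pebbles to $x_i$, for every $i$, is not $(m+1)$-fold $r$-solvable in $H$.

We want a sourced graph whose first delivered pebble is worth far more than the later ones. Let $B^-$ have root $\rho$ and further vertices $p_1,\ldots,p_4,z,u_1,\ldots,u_4$, with edges $\rho p_i$, $p_iz$, $p_iu_i$, and $u_iz$. Let $B^+$ have in addition all the edges $p_ip_j$. Then $B^-$ has treewidth 2, while $B^+$ is chordal with clique number 5. In both, the sources are $u_1,\ldots,u_4,z$. The way in which these five vertices cooperate is the star resolution of \cite{HHH}.

\begin{lem}\label{Amplifier}
For $B\in\{B^-,B^+\}$ we have $f_B(0)=8$, $f_B(1)=13$, and $f_B(m)\le4m+9$ for all $m$. The first two values are attained by placing $(3,3,1,1,0)$ and $(3,3,3,3,1)$ on $(u_1,\ldots,u_4,z)$.
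\end{lem}

\Pf
Call a vertex {\it big} if it has at least two pebbles. Suppose that $|C|\ge9$ and that no solution uses only four pebbles. Then every vertex has at most 3 pebbles, so some $u_i$ is big. Hence $C(z)\le1$ and $|C|\le13$. If $C(z)=1$ then two of the $u_i$ are big, and if $C(z)=0$ then three are. In either case $z$ can be brought to two pebbles while some $u_i$ remains big. Both then step to $p_i$, and $\rho$ is reached. So 9 pebbles always suffice, and 14 pebbles always contain a solution using four. The upper bounds follow by induction on $m$.

For the lower bounds, consider monotone solutions in $B^+$ for the ordering $\rho$, $p_1,\ldots,p_4$, $z$, $u_1,\ldots,u_4$. From $(3,3,1,1,0)$ no $p_i$ can obtain two pebbles. From $(3,3,3,3,1)$, if $j$ of the $u_i$ step to $z$, then at most $4-j+\lfloor(j+1)/2\rfloor$ pebbles reach the $p_i$. Two steps to $\rho$ thus require $j\le1$ and exactly four pebbles on the $p_i$, an even number on each. But then at least three of the $p_i$ receive a pebble from their own $u_i$, which is impossible.
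\pf

Fix $B$. Let $X_0$ be an edge with one end the root and the other the source. Obtain $X_{j+1}$ from $B$ by hanging three copies of $X_j$ at each $u_i$ and one at $z$. Write $f_j=f_{X_j}$, $a_j=2\cdot5^j$, and $b_j=2\cdot4^j$, and define $e_0=1$ and $e_{j+1}=13e_j+8a_j$.

\begin{lem}\label{Cap}
{\bf (Cap Lemma)} We have $f_j(0)=e_j$, $f_j(1)=e_j+a_j$, and $f_j(m)\le e_j+a_j+b_j(m-1)$ for all $m\ge0$.
\end{lem}

\Pf
We have $f_0(m)=2m+1$. For the inductive step, apply (\ref{Glue}) to the thirteen copies of $X_j$. Note that $f_j(m_i)\le e_j+a_jm_i$. If $m=0$ then $\sum m_i\le8$, so $f_{j+1}(0)\le13e_j+8a_j=e_{j+1}$. In general $\sum m_i\le4m+9$, so
\[
f_{j+1}(m)\le13e_j+13a_j+b_j(4m+9-13)=e_{j+1}+a_{j+1}+b_{j+1}(m-1).
\]
The two configurations of Lemma \ref{Amplifier} can be realized with every $m_i\le1$. This gives equality for $m=0$ and $m=1$.
\pf

\begin{lem}\label{Sourced}
Given a small construction of cores and $B\in\{B^-,B^+\}$, one can compute from $\Gamma$, in polynomial time, a sourced graph $G$ and integers $K_0$ and $K_1>0$ such that
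\[
K_0+K_1\alpha(\Gamma)\le f_G(0)<K_0+K_1(\alpha(\Gamma)+1).
\]
Every block of $G$ is an edge, a copy of $B$, or a block of the core.
\end{lem}

\Pf
Let the core $(H,r)$ have $F$ fixed pebbles. An $r$-unsolvable configuration on $H$ has at most $M=|V(H)|2^{\ecc(r)}$ pebbles. Choose the least $d$ with $5^d\ge n$, and then the least $j$ with $5^j>4^{j+d}M$. Both are $O(\log n)$, so $X_{j+d}$ has polynomial size. Form $G$ from $H$ by hanging $X_{j+d}$ in place of each fixed pebble and $X_j$ in place of each optional pebble. Put $K_0=F(e_{j+d}+a_{j+d})+ne_j$ and $K_1=a_j$.

For the lower bound, take $m_i=1$ in (\ref{Glue}) for the fixed pebbles and for a maximum independent set, and $m_i=0$ otherwise. For the upper bound, suppose that in (\ref{Glue}) we have $m_i\ge1$ for $F'$ fixed pebbles and for the optional pebbles of $J$. By Lemma \ref{Cap} the sum is at most
\[
K_0-(F-F')a_{j+d}+|J|a_j+Mb_{j+d},
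\]
and $Mb_{j+d}<a_j$. If $F'=F$ then $J$ is independent. If $F'<F$ then the second term cancels the third, since $a_{j+d}\ge na_j$.
\pf

\subsection{Bounded Width}

It remains to allow pebbles on all vertices and to allow all roots. Let $G$ be a sourced graph with root $r$, source set $U$, and $\nu$ vertices. Form $G'$ by attaching a path of length $2\nu$ at each source and two paths of length $4\nu$ at $r$. A {\it completion} of $G'$ is a graph $G''\supseteq G'$ with a map $\phi:V(G'')\to V(G')$ such that
\begin{itemize}
\item $\phi$ fixes $G'$ and sends adjacent vertices to equal or adjacent vertices, and
\item each new vertex $v$ is adjacent to $\phi(v)$, and $\phi(v)$ is not a leaf of $G'$.
\end{itemize}
In particular, $G'$ is a completion of itself.

\begin{lem}\label{Transfer}
Put $\Lambda=2^{8\nu}+2^{2\nu}(f_G(0)+|U|)-|U|$. If $G''$ is a completion of $G'$ with $N\le2^{\nu-1}$ vertices, then $\Lambda\le\pi(G'')<\Lambda+2^{2\nu}$.
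\end{lem}

\Pf
Let $C$ attain $f_G(0)$. For each $u\in U$, place $2^{2\nu}(C(u)+1)-1$ pebbles at the end of the path attached to $u$. Place $2^{8\nu}-1$ pebbles at the end of one long path. By Lemma \ref{Cut}, these $\Lambda-1$ pebbles cannot reach the end of the other long path in $G'$. Applying $\phi$ to a solution in $G''$, and omitting the steps that collapse, would give a solution in $G'$. So $\pi(G'')\ge\Lambda$.

For the upper bound, pass to the spanning subgraph of $G''$ that consists of $G'$ with each new vertex $v$ as a leaf at $\phi(v)$. Write it as $Y\cup Z$ with $Y\cap Z=\{r\}$, where the tree $Z$ consists of the two long paths and the new leaves at their interior vertices. Let $g(m)$ be the largest size of a configuration on $Y-r$ that cannot place $m+1$ pebbles on $r$. All of $Y$ is within distance $3\nu$ of $r$, so $g(m)\le N(m+1)2^{3\nu}\le2^{4\nu}m$ for $m\ge1$.

Consider a configuration attaining $g(0)$. The path at a source $u$, with the new leaves at its interior vertices, can deliver some maximum number $m_u$ of pebbles to $u$. By Theorem \ref{Trees} it holds at most $2^{2\nu}(m_u+1)-1$ pebbles plus one for each of those leaves. Moreover $\sum m_u\le f_G(0)$. Every other vertex of $Y$ holds fewer than $2^\nu$ pebbles. So if $Z$ has $k$ new leaves, then
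\[
2^{8\nu}+g(0)+k\le\Lambda+N+N2^\nu<\Lambda+2^{2\nu}.
\]

Now let $C$ be unsolvable for some root. If that root is in $Y$ then its eccentricity is at most $7\nu$, so $|C|<N2^{7\nu}<\Lambda$. Suppose that it is in $Z$, and that $Y-r$ can deliver $m$ pebbles to $r$ and no more. Replace $Y$ by a third path of length $4\nu$ with $2^{4\nu}(m+1)-1$ pebbles at its end. By Lemma \ref{Cut} this gives an unsolvable configuration on a tree, of size at least $|C|-g(0)+2^{4\nu}-1$. By Theorem \ref{Trees} that tree has pebbling number $2^{8\nu}+2^{4\nu}-1+k$. Hence $|C|<2^{8\nu}+g(0)+k$, as required.
\pf

\begin{lem}\label{Completion}
If $G'$ is chordal with clique number at most $k+1$, then one can construct in polynomial time a completion of $G'$ that is a $k$-tree with at most $k|V(G')|$ vertices.
\end{lem}

\Pf
Start with a copy of $K_k$ that contains $r$, all mapped to $r$, and add the vertices of $G'$ in a perfect ordering. Let the next vertex $v$ have the set $Q$ of earlier neighbors, and fix $y\in Q$. In the current $k$-tree, $Q$ lies in some $k$-clique $Q'$. For each original member $x$ of $Q'-Q$ in turn, join a new vertex $x'$ to $Q'$, set $\phi(x')=y$, and replace $x$ by $x'$ in $Q'$. Then join $v$ to $Q'$.

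The set $Q'$ is always a clique containing $y$, and in the end $\phi(Q')=Q$. So $\phi$ respects adjacency. The vertex $y$ is not a leaf of $G'$, because it is $r$ or has both an earlier and a later neighbor.
\pf

\begin{thm}\label{Hard}
Deciding whether $\pi(G)\ge K$ is \sNP-hard for graphs of treewidth 2. For every fixed $k\ge4$ it is \sNP-hard for $k$-trees.
\end{thm}

\Pf
For treewidth 2, apply Lemma \ref{Sourced} to the core of Lemma \ref{CoreTw} and to $B^-$, and take $G''=G'$. For $k$-trees, apply it to the core of Lemma \ref{CoreChordal} and to $B^+$. Then $G'$ is chordal with clique number 5, and we take $G''$ from Lemma \ref{Completion}. In both cases $G''$ has $O(\nu^2)$ vertices, so Lemma \ref{Transfer} applies once $\Gamma$ is large. Thus $\alpha(\Gamma)\ge\kappa$ if and only if $f_G(0)\ge K_0+K_1\kappa$, and this holds if and only if
\[
\pi(G'')\ge2^{8\nu}+2^{2\nu}(K_0+K_1\kappa+|U|)-|U|.
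\]
The right-hand side can be computed in polynomial time.
\pf

\section{Remarks}\label{Remarks}

Theorems \ref{AllRoots} and \ref{Hard} determine whether the pebbling number of a $k$-tree is polynomial or \sNP-hard for every $k$ except 3, and we have not been able to decide that case. The core of Lemma \ref{CoreChordal} is already narrow enough for 3-trees. The only copies of $K_5$ in the reduction come from $B^+$. So a $K_5$-free chordal substitute for the graphs of the Cap Lemma would prove hardness for 3-trees. We do not know whether one exists. By the Profile Lemma there is no $K_4$-free one, because in such graphs every delivered pebble is worth the same amount.

The pyramid turns out not to mark the border of tractability. It causes no difficulty in 2-trees, and excluding it does not help in chordal graphs. The graphs of Theorem \ref{PyramidFree} do contain larger suns, which come from the cycles of $\Gamma$. The natural replacement for the conjecture of \cite{AH} is therefore the same question for sun-free, that is, strongly chordal, graphs. It remains open even for interval graphs.

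Finally, we have proved only \sNP-hardness. It would be interesting to know whether the problem is $\Pi_2^{\sP}$-complete on chordal graphs, as it is in general.

\begin{thebibliography}{99}

\bibitem{ABBH} M. Adauto, V. Bardenova, Y. Bidav, and G. Hurlbert, Target pebbling in trees, arXiv:2504.10460.

\bibitem{Split} L. Alc\'on, M. Gutierrez, and G. Hurlbert, Pebbling in split graphs, {\it SIAM J. Discrete Math.} 28 (2014), 1449--1466.

\bibitem{Semi} L. Alc\'on, M. Gutierrez, and G. Hurlbert, Pebbling in semi-2-trees, {\it Discrete Math.} 340 (2017), 1467--1480; arXiv:1604.04045.

\bibitem{AH} L. Alc\'on and G. Hurlbert, Pebbling in powers of paths, {\it Discrete Math.} 346 (2023); arXiv:2112.09753.

\bibitem{BCCMW} D. Bunde, E. Chambers, D. Cranston, K. Milans, and D. West, Pebbling and optimal pebbling in graphs, {\it J. Graph Theory} 57 (2008), 215--238.

\bibitem{CCLW} A. Caprara, M. Carvalho, A. Lodi, and G. Woeginger, A study on the computational complexity of the bilevel knapsack problem, {\it SIAM J. Optim.} 24 (2014), 823--838.

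\bibitem{Chung} F. R. K. Chung, Pebbling in hypercubes, {\it SIAM J. Discrete Math.} 2 (1989), 467--472.

\bibitem{CHHM} D. Curtis, T. Hines, G. Hurlbert, and T. Moyer, On pebbling graphs by their blocks, {\it Integers} 9 (2009), 411--422.

\bibitem{GJS} M. Garey, D. Johnson, and L. Stockmeyer, Some simplified NP-complete graph problems, {\it Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{HHH} D. Herscovici, B. Hester, and G. Hurlbert, $t$-Pebbling and extensions, {\it Graphs Combin.} 29 (2013), 955--975.

\bibitem{MC} K. Milans and B. Clark, The complexity of graph pebbling, {\it SIAM J. Discrete Math.} 20 (2006), 769--798.

\bibitem{Moews} D. Moews, Pebbling graphs, {\it J. Combin. Theory Ser. B} 55 (1992), 244--252.

\bibitem{Poljak} S. Poljak, A note on stable sets and colorings of graphs, {\it Comment. Math. Univ. Carolin.} 15 (1974), 307--309.

\bibitem{RTL} D. Rose, R. Tarjan, and G. Lueker, Algorithmic aspects of vertex elimination on graphs, {\it SIAM J. Comput.} 5 (1976), 266--283.

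\end{thebibliography}

\end{document}
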